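# Optimal determination of the waiting time index of solar flares under an unknown modulation of the flare rate

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the determination of the index $\mu$ of a shifted inverse power law from $N$ waiting times, when the event rate changes in an unknown way. Grigolini, Leddon and Scafetta addressed this problem by shuffling the data and evaluating the diffusion entropy. We show that a single slow cycle can leave every method based on shuffled data with an error that does not vanish as $N\to\infty$. We then introduce two walking rules that need no model of the rate, and we prove that they are optimal. Let $v$ be the mean absolute change of the logarithm of the rate from one waiting time to the next. For $v\ll N^{-1/2}$, one rule comes arbitrarily close to the standard error $\mu(\mu-1)/\sqrt N$, which is the best possible even at constant rate. For $N^{-1/2}\ll v\ll1$, the other rule has an error proportional to $v$, with the smallest possible coefficient. The border $v\sim N^{-1/2}$ is sharp, even for modulations independent of the flares. This follows from an exact identity: a process of index $\mu'$, interrupted by suitable independent pauses, has the same law as an uninterrupted process of any prescribed index $1<\mu<\mu'$. The results hold for every $\mu>1$ and include the modulated Poisson process.

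## I. Introduction

The times $\tau$ separating consecutive solar flares have long been used to discriminate among models of energy release in the corona. Their density $\psi(\tau)$ is usually described by an inverse power law, but there is little agreement on its index $\mu$. Boffetta *et al.* [1] found $\mu=2.4$. Wheatland [2] obtained $\mu=3$ from a Poisson process with a varying rate. Aschwanden and McTiernan [3] reconciled several hard x-ray catalogs with $\mu\approx2$, while Zhang *et al.* [4], who include the far side of the Sun, generally find $\mu>3$. The differences matter, since the variance of $\tau$ diverges for $\mu\le3$ and its mean for $\mu\le2$.

Grigolini, Leddon and Scafetta (GLS) [5] distinguished two kinds of memory. The first is intrinsic to the dynamics and is measured by $\mu$. The second is the correlation induced by the solar cycle. To remove the latter they shuffled the waiting times, applied the diffusion entropy (DE) method with three walking rules, and concluded that $\mu=2.138\pm0.01$. They left open the treatment of a time-dependent rate in their dynamic model.

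Later work has made this question more pressing. Aschwanden, Johnson and Nurhan [6] showed that a Poisson process with rate proportional to $t^p$ has the apparent index $2+1/p$. There are tests of the local Poisson hypothesis [4,7,8], and an aging criterion separating renewal from slow modulation [9]. These do not say how accurately the intrinsic index can be measured when both kinds of memory are present.

The purpose of this paper is to find the best possible accuracy in that situation, and a method attaining it. The work is analytical, and we report no new analysis of a flare catalog.

In Section II we define the model and state the results. In Section III we examine shuffling. Sections IV and V introduce the two new rules and evaluate their errors. In Section VI we prove the identity on pauses and derive from it a limit valid for every method. Section VII gives the consequences for the flare record. In Section VIII we compare our results with the closest earlier work.

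## II. Dynamic model with a time-dependent rate

We adopt the model of GLS, with a rate depending on time:

$$
\frac{dy}{dt}=\lambda(t)\,y^{z},\qquad z\ge1. \tag{1}
$$

A flare occurs when $y$ reaches 1. The trajectory then restarts from a point drawn uniformly and independently in $(0,1)$. We observe $N+1$ consecutive flares, at times $t_0<\dots<t_N$, and set $\tau_i=t_i-t_{i-1}$.

A convenient parameter is

$$
\delta=z-1=\frac1{\mu-1},\qquad \alpha\equiv\frac1\delta=\mu-1. \tag{2}
$$

For $2<\mu<3$ and constant rate, $\delta$ is the DE scaling exponent of rules No. 1 and No. 3 of GLS. The value $\delta=0$ gives the Poisson process, and formulas at $\delta=0$ are understood as limits.

Write the $i$-th starting point as $e^{-\eta_i}$, so that the $\eta_i$ are independent unit exponential variables. Integration of Eq. (1) gives

$$
\int_{t_{i-1}}^{t_i}\lambda(t)\,dt=X_i\equiv\frac{e^{\delta\eta_i}-1}{\delta}=\int_0^{\eta_i}e^{\delta s}ds. \tag{3}
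$$

The $X_i$ are independent, with density

$$
f_\delta(x)=(1+\delta x)^{-1-1/\delta}. \tag{4}
$$

At constant rate this yields the law of GLS, $\psi(\tau)=(\mu-1)T^{\mu-1}/(T+\tau)^\mu$, with $T=(\mu-1)/\lambda$. For deterministic $\lambda(t)$, Eq. (3) defines a trend-renewal process [10]. Here $\lambda(t)\ge0$ may also be random, and may depend on the flares in any way.

Let $\lambda_i=X_i/\tau_i$ be the mean of $\lambda(t)$ over the $i$-th waiting time. Then

$$
L_i\equiv\ln\tau_i=W_i+\theta_i,\qquad W_i=\ln X_i,\quad\theta_i=-\ln\lambda_i. \tag{5}
$$

Our only assumption on the modulation is

$$
\langle V\rangle\le(N-1)\,v,\qquad V\equiv\sum_{i=1}^{N-1}|\theta_{i+1}-\theta_i|. \tag{6}
$$

We call $v$ the roughness. Note that $V$ never exceeds the total variation of $\ln\lambda(t)$. In fact, $V$ is convex in each $\theta_i$, and $\lambda_i$ lies between the extreme values of $\lambda(t)$ on its interval.

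Fix an interval $J=[\delta_1,\delta_2]$, with $0\le\delta_1<\delta_2<\infty$. The smallest error that can be guaranteed is

$$
R_N(v)=\inf_{\hat\delta}\ \sup\ \big\langle|\hat\delta-\delta|\big\rangle. \tag{7}
$$

The infimum runs over all functions $\hat\delta$ of the data. The supremum runs over $\delta\in J$ and over all modulations obeying Eq. (6).

We shall prove three statements for $N\to\infty$. The symbol $\simeq$ means that the ratio tends to 1, and $Z$ is a standard Gaussian variable.

*Slow modulation costs nothing.* If $v\sqrt N\to0$,

$$
R_N(v)\simeq R_N(0)\simeq\sqrt{\frac2\pi}\,\frac{1+\delta_2}{\sqrt N}. \tag{8}
$$

*This condition cannot be weakened.* If $v\ge c/\sqrt N$, with $c\ge0$,

$$
\liminf\sqrt N\,R_N(v)\ge\Big\langle\max\Big\{(1+\delta_2)|Z|,\frac c4\Big\}\Big\rangle, \tag{9}
$$

which exceeds the constant of Eq. (8) for every $c>0$.

*Rougher modulation has an explicit cost.* If $v\sqrt N\to\infty$ and $v\to0$,

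$$
R_N(v)\simeq\frac{v}{m'(\delta_1)},\qquad m'(\delta)=\int_0^\infty\frac{s\,e^{-s}}{1+e^{-\delta s/2}}\,ds. \tag{10}
$$

Since $J$ can be arbitrarily short, these formulas give the best accuracy near every value of $\mu$.

## III. What shuffling does not cancel

Take $0\le\delta'<\delta$. We construct a modulated process of index $\delta'$ whose shuffled record has exactly the law of an unmodulated record of index $\delta$.

Let $G_\alpha$ be a gamma variable of shape $\alpha$ and mean 1. Since $\langle e^{-xG_\alpha}\rangle=(1+\delta x)^{-1/\delta}$, the ratio $\eta/G_\alpha$ has density $f_\delta$.

If $\delta'=0$, we draw $N$ independent rates distributed as $G_\alpha$. If $\delta'>0$, we draw them as $(\alpha'/\alpha)B$, where $\alpha'=1/\delta'$ and $B$ has the beta law with parameters $\alpha$ and $\alpha'-\alpha$. By the classical beta-gamma relation, $(\alpha'/\alpha)BG_{\alpha'}$ has the law of $G_\alpha$. In both cases, dividing independent variables $X_i$ of density $f_{\delta'}$ by these rates gives independent variables of density $f_\delta$.

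Now, before using the rates, we rearrange them so that they first decrease and then increase, and we hold each one constant for one waiting time. The $X_i$ are exchangeable and independent of the rates. Hence the law of the unordered set of waiting times does not change. On the other hand, $V\le4\max_i|\ln\lambda_i|$. For small $b>0$ the rate distribution has $\langle e^{b|\ln\lambda|}\rangle<\infty$, so Jensen's inequality gives

$$
\langle V\rangle\le\frac4b\ln\big(N\langle e^{b|\ln\lambda|}\rangle\big)=O(\ln N). \tag{11}
$$

Choose $\delta'=\delta_1$ and $\delta=\delta_2$. Any estimate based on $\psi(\tau)$, on its integral, or on the DE of shuffled data has the same law in the two cases. In one of them its mean error is at least $(\delta_2-\delta_1)/2$, for every $N$. This happens already with $v=O(\ln N/N)$, well inside the range of Eq. (8).

The underlying mechanism is known in the Poisson case [2,6,9]. It shows that an accurate method must use the order of the data.

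## IV. On a fourth prescription to walk

We continue the numbering of GLS.

**Rule No. 4.** At step $i$ the walker jumps ahead by $\xi_i=|\ln(\tau_{i+1}/\tau_i)|$.

This quantity has been used to measure the irregularity of neuronal firing [11]. We shall read $\delta$ from the mean velocity $\bar\xi=\sum_i\xi_i/(N-1)$.

### A. The error of the rule

At constant rate the expected jump is $m(\delta)=\langle|W_1-W_2|\rangle$. The variable $\delta X$ has survival probability $(1+x)^{-\alpha}$. The gamma representation of Section III gives $\langle\ln\delta X\rangle=\digamma(1)-\digamma(\alpha)$, where $\digamma=\Gamma'/\Gamma$. The smaller of two independent copies has the same law with $2\alpha$ in place of $\alpha$. Using $|W_1-W_2|=W_1+W_2-2\min(W_1,W_2)$ and the duplication formula, we obtain

$$
m(\delta)=2[\digamma(2\alpha)-\digamma(\alpha)]=2\ln2+\int_0^\infty\frac{e^{-\alpha t}}{1+e^{-t/2}}\,dt. \tag{12}
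$$

Its derivative is the function $m'$ of Eq. (10), which increases with $\delta$ and lies in $[1/2,1)$. We define the estimate $\tilde\delta$ as the point of $J$ at which $m$ is closest to $\bar\xi$.

Let $\zeta$ be the average of the $N-1$ numbers $|W_{i+1}-W_i|$, minus $m(\delta)$. By Eq. (5) and the triangle inequality, $|\bar\xi-m(\delta)-\zeta|\le V/(N-1)$. Hence, for every realization,

$$
|\tilde\delta-\delta|\le\frac1{m'(\delta_1)}\Big(|\zeta|+\frac V{N-1}\Big). \tag{13}
$$

We have $\mathrm{Var}\,W=\pi^2/6+\digamma'(\alpha)\le\pi^2/6+\delta+\delta^2$, and $m\ge2\ln2$. Thus

$$
\mathrm{Var}\,|W_1-W_2|=2\,\mathrm{Var}\,W-m^2\le2(1+\delta)^2 .
$$

The terms of $\zeta$ with even $i$ are independent, and so are those with odd $i$. This gives $\langle\zeta^2\rangle\le4(1+\delta)^2/(N-1)$. Therefore, for all $N\ge2$ and all $v$,

$$
\big\langle|\tilde\delta-\delta|\big\rangle\le\frac1{m'(\delta_1)}\Big[v+\frac{2(1+\delta)}{\sqrt{N-1}}\Big]. \tag{14}
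$$

Since also $|\tilde\delta-\delta|\le\delta_2$, Eq. (13) implies $(\tilde\delta-\delta)^2\le8\zeta^2+4\delta_2V/(N-1)$. We shall use this in the form

$$
\langle(\tilde\delta-\delta)^2\rangle\le C\,(v+1/N). \tag{15}
$$

Here and in Section V, $C$ denotes constants depending only on $J$ and on the window size $l$ introduced there.

### B. No method has a smaller coefficient of $v$

Let the true index be $\delta$, and choose any $\gamma>0$. Let the rate depend on the time $a$ elapsed since the last flare as $\lambda=(1+\gamma a)^{\delta/\gamma-1}$. Equation (3) then gives $\tau_i=(e^{\gamma\eta_i}-1)/\gamma$. The record is exactly an unmodulated record of index $\gamma$.

To evaluate the roughness, set $w(\delta,\eta)=\ln[(e^{\delta\eta}-1)/\delta]$, so that $\theta_i=w(\gamma,\eta_i)-w(\delta,\eta_i)$. The derivative $\partial_\eta w=\delta/(1-e^{-\delta\eta})$ is positive and increases with $\delta$. Consequently $L_{i+1}-L_i$ and $W_{i+1}-W_i$ always have the same sign, and the one with the larger index has the larger modulus. It follows that

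$$
\langle|\theta_{i+1}-\theta_i|\rangle=|m(\gamma)-m(\delta)|. \tag{16}
$$

For small $v$, define $\gamma$ and $\delta_+$ in $J$ by $m(\gamma)=m(\delta_1)+v$ and $m(\delta_+)=m(\delta_1)+2v$. Both $\delta_1$ and $\delta_+$ can produce the record of index $\gamma$ with roughness $v$. Any estimate has mean error at least $(\delta_+-\delta_1)/2$ in one of the two cases, and this is $\simeq v/m'(\delta_1)$ as $v\to0$. Together with Eq. (14), this proves Eq. (10).

## V. A further improvement: use of windows

Rule No. 4 is optimal when modulation dominates the error. When statistical fluctuations dominate, we compare more than two waiting times at once.

Fix $l\ge2$ and divide the sequence into $n=\lfloor N/l\rfloor$ nonoverlapping windows of $l$ waiting times. In each window we keep only the proportions $p_j=\tau_j/\sum_k\tau_k$. For index $\gamma$ and any constant rate their density is

$$
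g_\gamma(p)=\int_0^\infty r^{l-1}\prod_{j=1}^lf_\gamma(rp_j)\,dr. \tag{17}
$$

Let $S_\gamma=\partial_\gamma\ln g_\gamma$. We regard it as a function of $L=(L_1,\dots,L_l)$, unchanged by a common shift of the $L_j$. Let $I_l(\gamma)$ be its mean square for an unmodulated process of index $\gamma$.

**Rule No. 5.** The walker makes one jump per window, equal to $S_{\tilde\delta}$ evaluated on that window. If $x$ is its final position, the estimate is

$$
\hat\delta=\tilde\delta+\frac{x}{n\,I_l(\tilde\delta)}. \tag{18}
$$

This combines two classical devices, the marginal likelihood [12] and Le Cam's one-step correction [13]. What has to be established is their behavior under modulation.

### A. Sensitivity of a jump to the modulation

Write $\mathrm{osc}\,L=\max_jL_j-\min_jL_j$. We show that, for all $\gamma\in J$ and all vectors $L$ and $\theta$,

$$
|S_\gamma(L+\theta)-S_\gamma(L)|\le C\,\mathrm{osc}\,\theta, \tag{19}
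$$

$$
|\partial_\gamma^kS_\gamma(L)|\le C\,(1+\mathrm{osc}\,L)^3,\qquad k=0,1,2. \tag{20}
$$

Consider first $\gamma\le\gamma_l\equiv1/(l+7)$. Since $\prod_j(1+\gamma rp_j)\ge1+\gamma r$, the product in Eq. (17) is at most $(1+\gamma_lr)^{-l-7}$. From

$$
\ln f_\gamma(x)=-(1+\gamma)\int_0^x\frac{ds}{1+\gamma s}
$$

we see that each derivative with respect to $\gamma$ or $p_j$ costs at most a factor $C(1+r)^2$. The integrand and its derivatives up to third order are thus bounded by $C(1+r)^{-2}$. Hence $g$ is positive and three times continuously differentiable on the product of $[0,\gamma_l]$ and the closed simplex, which is compact. This gives Eq. (20). It also gives Eq. (19), because along the path $L+t\theta$ we have $|dp_j/dt|\le p_j\,\mathrm{osc}\,\theta$.

Consider next $\gamma_l\le\gamma\le\delta_2$. In the rest of this subsection $\alpha=1/\gamma$ and $\mu=1+\alpha$. Up to a factor independent of $\gamma$, a change of variable turns Eq. (17) into

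$$
\alpha^l\int_{-\infty}^\infty e^{ls-\mu H(s)}ds,\qquad H(s)=\sum_j\ln(1+e^{s+L_j}).
$$

Let $[\,\cdot\,]$ denote the average over $s$ with weight proportional to $e^{ls-\mu H}$, and let $q_j=e^{s+L_j}/(1+e^{s+L_j})$. Then

$$
S_\gamma=\alpha^2[H]-l\alpha,\qquad\frac{\partial[H]}{\partial L_j}=[q_j]-\mu\big([Hq_j]-[H][q_j]\big). \tag{21}
$$

The numbers $[q_j]$ are positive. Their sum is $l/\mu$, because the derivative of the weight integrates to zero. The subtracted terms are nonnegative, because $H$ and $q_j$ both increase with $s$. Their sum is also $l/\mu$, by shift invariance. The derivative of $[H]$ along $\theta$ is therefore $l/\mu$ times the difference of two weighted means of the $\theta_j$. This proves Eq. (19), with constant $l\alpha^2/\mu$.

For Eq. (20), put $s_0=-\min_jL_j+\ln[(\mu+1)/(\mu-1)]$. For $s\ge s_0$ every $q_j\ge(\mu+1)/(2\mu)$, so the logarithmic derivative of the weight, $l-\mu\sum_jq_j$, is at most $-\alpha$. The normalized weight of the region $s>s_0+x$ is thus at most $e^{-\alpha x}$. Moreover

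$$
0\le H\le l\,\{C+\mathrm{osc}\,L+\max(s-s_0,0)\}.
$$

Hence $[H^k]\le C(1+\mathrm{osc}\,L)^k$ for $k\le3$. The first two derivatives of $[H]$ with respect to $\mu$ are, up to sign, the second and third cumulants of $H$. Equation (20) follows.

### B. The information contained in a window

In this subsection the rate is 1 and the index is $\delta$. Define the scores of $\delta$ and of $\ln\lambda$,

$$
a(w)=\partial_\delta\ln f_\delta(e^w),\qquad b(w)=\partial_w\ln[e^wf_\delta(e^w)].
$$

Differentiating Eq. (17) gives $S_\delta=\langle\sum_ja(W_j)\,|\,p\rangle$. Uniformly on $J$ we have $f_\delta+|\partial_\delta f_\delta|\le C(1+x)^{-1-\epsilon}$ for some $\epsilon>0$. Thus all moments of $W$ are uniformly bounded, and dominated convergence gives

$$
\frac d{d\delta}\langle F\rangle=\langle\partial_\delta F\rangle+\langle FS_\delta\rangle
$$

for the shift-invariant functions $F=1$, $S_\delta$, $S_\delta^2$ and $|W_1-W_2|$. These four choices yield, in order,

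$$
\langle S_\delta\rangle=0,\qquad\langle\partial_\delta S_\delta\rangle=-I_l,\qquad|I_l'|\le C,\qquad I_l\ge1/C. \tag{22}
$$

The last relation uses $m'\ge1/2$ and the Schwarz inequality.

We now show that, as $l\to\infty$ through powers of 2,

$$
\frac{I_l(\delta)}l\to\frac1{(1+\delta)^2}\quad\text{uniformly on }J. \tag{23}
$$

The Fisher matrix of the law (4), the generalized Pareto law, is known [14]:

$$
\langle a^2\rangle=\frac2{(1+\delta)(1+2\delta)},\quad\langle ab\rangle=\frac{-1}{(1+\delta)(1+2\delta)},\quad\langle b^2\rangle=\frac1{1+2\delta}. \tag{24}
$$

Thus $a_*=a+b/(1+\delta)$ obeys $\langle a_*b\rangle=0$ and $\langle a_*^2\rangle=(1+\delta)^{-2}$. Since the law of $p$ does not depend on $\lambda$, we have $\langle\sum_jb(W_j)|p\rangle=0$. Therefore $S_\delta=\langle A|p\rangle$, with $A=\sum_ja_*(W_j)$.

Let $\Delta=l^{-1}\sum_jW_j-\langle W\rangle$. The sum $\sum_ja_*(W_j-\Delta)$ is a function of $p$. The conditional mean is the best such function in mean square, so

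$$
0\le\frac l{(1+\delta)^2}-I_l=\langle(A-S_\delta)^2\rangle\le\Big\langle\Big(A-\sum_ja_*(W_j-\Delta)\Big)^2\Big\rangle. \tag{25}
$$

For fixed $\delta>0$ the derivatives $a_*'$ and $a_*''$ are bounded, and integration by parts gives $\langle a_*'\rangle=-\langle a_*b\rangle=0$. The last difference in Eq. (25) equals $\Delta\sum_ja_*'(W_j)+O(l\Delta^2)$. The fourth moments of $\Delta$ and of $\sum_ja_*'(W_j)$ are $O(l^{-2})$ and $O(l^2)$. Hence the right side of Eq. (25) stays bounded as $l\to\infty$.

For $\delta=0$ the vector $p$ is uniform on the simplex, and direct integration gives

$$
S_0=\frac{l(l+1)}2\sum_jp_j^2-l,\qquad\frac{I_l(0)}l=\frac{l(l-1)}{(l+2)(l+3)}. \tag{26}
$$

Here $\sum_jp_j^2$ is Greenwood's statistic [15]. So the limit (23) holds at every point of $J$.

Finally, the proportions in a window determine those in its two halves, whence $I_{2l}\ge2I_l$. The continuous functions $I_l/l$ thus increase to a continuous limit, and Dini's theorem makes the convergence uniform.

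### C. The error of the rule

We return to the modulated process, and set $e=\tilde\delta-\delta$. Let $\bar S$, $\bar S'$ and $\bar Q$ be the averages over the $n$ windows of $S_\delta(W)$, $\partial_\delta S_\delta(W)$ and $(1+\mathrm{osc}\,W)^3$.

By Eq. (19), replacing $L$ with $W$ in all the jumps changes $x$ by at most $CV$, whatever the value of $\tilde\delta$. Taylor's formula and Eq. (20) then give

$$
x/n=\bar S+e\bar S'+O(e^2\bar Q)+O(V/N).
$$

We insert this in Eq. (18), and use Eq. (22) and $|e|\le\delta_2$. With $I_l=I_l(\delta)$,

$$
\Big|\hat\delta-\delta-\frac{\bar S}{I_l}\Big|\le C\Big\{\frac VN+e^2+|e|\big(|\bar S|+|\bar S'+I_l|+|\bar Q-\langle\bar Q\rangle|\big)\Big\}.
$$

The three quantities multiplying $|e|$ are averages of independent centered variables, with mean square at most $C/N$. The Schwarz inequality and Eq. (15) yield

$$
\Big\langle\Big|\hat\delta-\delta-\frac{\bar S}{I_l}\Big|\Big\rangle\le C\Big(v+\frac1N\Big). \tag{27}
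$$

The leading term $\bar S/I_l$ does not involve the modulation. It has variance $1/(nI_l)$, and its independent summands have uniformly bounded fourth moments. If $v\sqrt N\to0$, then $\sqrt N(\hat\delta-\delta)$ is asymptotically Gaussian with mean zero and variance $l/I_l(\delta)$. The convergence is uniform over $J$ and over the modulations, and it extends to the mean absolute value. Hence

$$
\limsup\sqrt N\,R_N(v)\le\sqrt{2/\pi}\ \max_J\sqrt{l/I_l}.
$$

Letting $l\to\infty$ and using Eq. (23), we obtain the upper bound in Eq. (8). Neither rule requires knowledge of $v$.

## VI. An exact equivalence between the two kinds of memory

The modulation of Section IV B responds to the flares. One might hope that a modulation imposed from outside is always easier to recognize. The following identity rules this out.

*Let $0\le\delta'<\delta$ and $\kappa=\delta-\delta'$. There is a probability law $P$ on $(0,\infty)$ with the following property. Let $\lambda(t)$ alternate between 1 and 0, independently of the $\eta_i$, starting from 1. The active periods are exponential with rate $\kappa$, the pauses have law $P$, and all these durations are independent. Then the process of index $\delta'$ has independent waiting times of density exactly $f_\delta$.*

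For $\delta'=0$ this follows from Kingman's characterization of the renewal processes that are doubly stochastic Poisson processes [16]; see also Ref. [17]. We need it for $\delta'$ arbitrarily close to $\delta$.

### A. Proof of the identity

We use two standard facts [18, Chaps. 3 and 7].

(i) Bernstein functions are the functions $c_0+c_1u+\int(1-e^{-ux})\,\Pi(dx)$ of $u>0$, with $c_0,c_1\ge0$ and $\Pi$ a positive measure on $(0,\infty)$. They are closed under positive linear combinations, composition and pointwise limits. They include positive mixtures of the functions $u/(u+r)$.

(ii) If $h(u)=\int\sigma(dr)/(u+r)$, with $\sigma$ a nonzero positive measure on $(0,\infty)$, then $1/h(u)=c_0+c_1u+\int u\,\omega(dr)/(u+r)$, with $c_0,c_1\ge0$ and $\omega$ a positive measure.

Let $\phi_\delta(u)$ be the Laplace transform of $f_\delta$. The main step is to show that, for $\delta>0$,

$$
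K_\delta(u)\equiv\frac{\partial_\delta\phi_\delta(u)}{\partial_u\phi_\delta(u)} \tag{28}
$$

is a Bernstein function.

With $G=G_\alpha$, put $\rho(u)=\langle1/(u+G)\rangle$, so that $\phi_\delta=\langle G/(u+G)\rangle=1-u\rho$. Define

$$
M(u)=-\mathrm{Cov}\Big(G,\frac1{u+G}\Big)=(u+1)\rho(u)-1,\qquad D(u)=-\mathrm{Cov}\Big(\ln G,\frac1{u+G}\Big).
$$

Integration by parts against the gamma density gives $\langle Gh'(G)\rangle=\alpha\,\mathrm{Cov}(G,h(G))$. Hence $\partial_u\phi_\delta=-\alpha M$ and $\mathrm{Cov}(G,\ln G)=\delta$. The derivative of the logarithm of the gamma density with respect to $\alpha$ is $\ln G-G$ plus a constant. Hence $\partial_\delta\phi_\delta=-\alpha^2u(D-M)$, and

$$
K_\delta(u)=\alpha u\Big[\frac{D(u)}{M(u)}-1\Big]. \tag{29}
$$

For large $u$ we have $1/\rho=u+1-\delta/u+o(1/u)$. By (ii), we can therefore write

$$
1/\rho(u)=u+1-\delta\rho_1(u),
$$

where $\rho_1$ is again of the form required in (ii) and $u\rho_1\to1$. In particular, $M=\delta\rho\rho_1$. Applying (ii) to $\rho_1$, with measure $\omega_1$, gives

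$$
\frac{1/\rho_1(u)-1/\rho_1(s)}{u-s}=1+\int\frac{r\,\omega_1(dr)}{(u+r)(s+r)}.
$$

These relations give

$$
\begin{aligned}
\mathrm{Cov}\Big(\frac1{s+G},\frac1{u+G}\Big)&=\frac{\rho(s)-\rho(u)}{u-s}-\rho(s)\rho(u)\\
&=\delta\rho(s)\rho(u)\,\frac{\rho_1(s)-\rho_1(u)}{u-s}\\
&=\alpha M(s)M(u)\Big[1+\int\frac{r\,\omega_1(dr)}{(u+r)(s+r)}\Big].
\end{aligned} \tag{30}
$$

We integrate over $s$, using $\ln G=\int_0^\infty[(1+s)^{-1}-(s+G)^{-1}]\,ds$. The left side becomes $D(u)$. The same representation gives $\int_0^\infty M(s)\,ds=\mathrm{Cov}(G,\ln G)=1/\alpha$. Thus the first term in the bracket of Eq. (30) cancels the $-1$ of Eq. (29), and we are left with

$$
K_\delta(u)=\alpha^2\int\omega_1(dr)\,\frac u{u+r}\int_0^\infty\frac{rM(s)}{s+r}\,ds. \tag{31}
$$

Since $M>0$, this is a Bernstein function.

We now pass from infinitesimal to finite changes of the index. Composing Bernstein functions along a flow is a device of Loewner theory [19]. Each $\phi_\gamma$ is a decreasing bijection of $(0,\infty)$ onto $(0,1)$, so we may define

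$$
U(\gamma)=\phi_\gamma^{-1}(\phi_\delta(u)),\qquad\Phi(u)=U(\delta').
$$

Then $dU/d\gamma=-K_\gamma(U)$ and $U(\delta)=u$. For $\delta'>0$ the right side is smooth along the solution, so Euler's scheme from $\delta$ down to $\delta'$ converges to $\Phi(u)$. Each step, of size $h$, applies the Bernstein function $u\mapsto u+hK_\gamma(u)$. By (i), $\Phi$ is a Bernstein function. The case $\delta'=0$ follows by a pointwise limit.

Clearly $\Phi(0^+)=0$. For large $u$ we have $1/\phi_\delta(u)=u+1+\delta+o(1)$, which implies $\Phi(u)-u\to\kappa$. Consequently

$$
\Phi(u)=u+\kappa\int_0^\infty(1-e^{-ux})\,P(dx), \tag{32}
$$

with $P$ a probability law.

With pauses of this law, the real time needed to accumulate an active time $s$ has Laplace transform $e^{-s\Phi(u)}$. Disjoint stretches of active time contribute independently. The $\tau_i$ are therefore independent, with Laplace transform $\phi_{\delta'}(\Phi(u))=\phi_\delta(u)$. This proves the identity.

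### B. The limit on every method

The pauses only lengthen the waiting times, so $\theta_i\ge0$. By the identity, $\langle\theta_i\rangle=\langle w(\delta,\eta)-w(\delta',\eta)\rangle$. The last form of Eq. (3) gives $\partial_\delta w\le\eta$, whence $\langle\theta_i\rangle\le\kappa$. The modulation thus obeys Eq. (6) with $v=2\kappa$.

An unmodulated record of index $\delta$, with any constant rate, can therefore also come from the index $\delta-\kappa$. Suppose that both indices lie in $J$ and that $2\kappa\le v$. The worst error of any estimate $\hat\delta$ is at least

$$
\tfrac12\big\langle|\hat\delta-\delta|+|\hat\delta-\delta+\kappa|\big\rangle=\Big\langle\max\Big\{\Big|\hat\delta+\frac\kappa2-\delta\Big|,\frac\kappa2\Big\}\Big\rangle, \tag{33}
$$

where the average refers to the unmodulated record.

We apply the local asymptotic minimax theorem of Hájek and Le Cam [13, Theorem 8.11]. It concerns independent samples from a model that is differentiable in quadratic mean, with nonsingular Fisher matrix. Take any nonnegative loss that is a nondecreasing function of $\sqrt N$ times the absolute error in one parameter. The theorem says that the largest mean loss in any neighborhood of a given point is asymptotically at least that of a centered Gaussian error. The variance of this Gaussian is the corresponding entry of the inverse Fisher matrix.

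The model with parameters $(\delta,\ln\lambda)$ meets these conditions at every interior point $\delta_0$ of $J$, since its density is smooth and its Fisher matrix is continuous. By Eq. (24) the variance is $(1+\delta_0)^2$. Choose $\kappa=c/(2\sqrt N)$ and apply the theorem to $\hat\delta+\kappa/2$, with loss $\max\{|x|,c/4\}$. Letting $\delta_0\to\delta_2$, we obtain Eq. (9). The case $c=0$ completes the proof of Eq. (8).

Only modulations independent of the flares were used here. Equations (8) and (9) therefore remain true if Eq. (7) is restricted to them. For that restricted class, Eq. (33) also gives $R_N(v)\ge v/4$ whenever $v\le2(\delta_2-\delta_1)$, so the order of magnitude in Eq. (10) is unchanged.

## VII. Consequences for the flare record

Table I collects the worst-case mean errors on $\delta$. Its first row applies as soon as $v$ exceeds a suitable multiple of $\ln N/N$.

**Table I**

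| Method | $v\ll N^{-1/2}$ | $N^{-1/2}\ll v\ll1$ |
|---|---|---|
| Any analysis of shuffled data | $\ge(\delta_2-\delta_1)/2$ | $\ge(\delta_2-\delta_1)/2$ |
| Rule No. 4 | $O(N^{-1/2})$ | attains Eq. (10) |
| Rule No. 5 | attains Eq. (8) as $l\to\infty$ | $O(v)$ |

In terms of $\mu$, the optimal standard error $(1+\delta)/\sqrt N$ becomes

$$
\sigma_\mu=\frac{\mu(\mu-1)}{\sqrt N}. \tag{34}
$$

For the values of GLS, $N=7211$ and $\mu=2.138$, this is $0.029$. By Eq. (24) it is also the ordinary Cramér-Rao bound at constant rate, which holds at finite $N$ for every unbiased estimate. Even exact knowledge of $T$ would lower that bound only to $(\mu-1)/\sqrt N=0.013$. The quoted $\pm0.01$, obtained with $T$ fixed at a value fitted to the same data, cannot be read as a standard error. That accuracy would require about $59\,000$ waiting times.

At $\mu=2.138$, Eq. (12) gives $|dm/d\mu|=0.533$. To first order, modulation therefore displaces the result of rule No. 4 by at most $1.9\,V/(N-1)$. Consider a rate that falls monotonically by a factor of $10^3$ and then recovers. It has $V\le13.9$, and it moves the estimate of $\mu$ by at most about $0.004$, whatever its shape.

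Faster changes, such as those due to individual active regions, increase $V$. Section VI shows that the waiting times alone cannot exclude them, so a bound on $v$ must come from other information. By Eq. (16), the roughness $v=m(1)-m(0.879)\approx0.085$ is enough for the critical dynamics $\mu=2$ to produce exactly the record of $\mu=2.138$.

Rule No. 5 also provides a test of the modulated Poisson hypothesis. Take $\delta_1=0$, and reject the hypothesis when $\hat\delta\sqrt{nI_l(0)}>z_0$. If $v\sqrt N\to0$ and $\delta=h/\sqrt N$, Eq. (27) shows that the probability of rejection tends to

$$
\mathrm{Prob}\Big(Z>z_0-h\sqrt{I_l(0)/l}\Big). \tag{35}
$$

The case $h=0$ fixes the significance level. By Eq. (26), disjoint pairs retain 10% of the information available at constant rate, windows of 20 retain 75%, and windows of 60 retain 91%.

## VIII. Concluding remarks

Within the model of GLS, the two kinds of memory can be separated with no asymptotic loss of accuracy if and only if $v\sqrt N\to0$. For larger roughness the error is of order $v$, and rule No. 4 attains its smallest coefficient. No periodicity, smoothness or independence of the modulation is required.

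Removing a local rate by taking ratios is an old idea. It underlies the local Poisson test applied to flares by Lepreti, Carbone and Veltri [7]. The closest work known to us is that of Miura, Okada and Amari [20], who found an optimal estimating function for the shape of a gamma law when groups of intervals share an unknown rate. Here the rate may change within every window and respond to the events, and optimality is measured against all methods at a given roughness.

In extreme value theory, Einmahl, de Haan and Zhou [21] estimate a constant tail index from heteroscedastic data. Li and Peng [22] estimate a time-varying index in a way that is invariant under smooth changes of scale. These methods assume less about the distribution, but they use only its tail and converge more slowly than $N^{-1/2}$. A roughness threshold analogous to ours occurs in the estimation of a variance under an unknown trend [23], and the argument from indistinguishable models in Section IV B follows the pattern of Huber's minimax bias theory [24]. To our knowledge, Eqs. (8)–(10) for a modulated process, and the identity of Section VI for $\delta'>0$, are new.

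Our conclusions have three limits. They assume, as GLS did, that the intrinsic law is the shifted inverse power law (4). The optimal constants are asymptotic, although Eq. (14) holds for every $N$; at $v\sim N^{-1/2}$ we have the order of the error and the bound (9), but not the exact constant. Finally, we have not determined the intrinsic index of the Sun. The value $2.138$ describes the pooled waiting times. Applying rules No. 4 and No. 5 to the unshuffled catalog, with an independent bound on $v$, would show whether it also describes the dynamics.
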